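\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\autf}{Autf}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\IT}{IT}
\DeclareMathOperator{\supp}{supp}
\newcommand{\CM}{\mathcal M}
\newcommand{\CB}{\mathcal B}
\newcommand{\FC}{\mathfrak C}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wt}{\widehat\theta}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
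\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{clm}{Claim}
\newenvironment{clmproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title[GNC without tameness or amenability]{On generalized Newelski's conjecture without tameness or amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffmann and Krupi\'nski proved that the Ellis group of a tame, hereditarily amenable flow is the Bohr compactification of the acting group below the Ellis semigroup. We remove both hypotheses. For an arbitrary flow we find generators for the kernel of the natural map between these two groups. The map is an isomorphism if and only if, in every minimal subflow, proximality is transitive and all IT-pairs are proximal. For hereditarily amenable flows the second condition suffices. With no amenability, the second condition implies that the Ellis group is the \emph{generalized} Bohr compactification below the Ellis semigroup; this covers all tame flows. We also show that a minimal left ideal of a tame flow is a highly proximal extension of a compact group extension of a strongly proximal flow. This sharpens Glasner's structure theorem and frees it from metrizability.

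In model theory, we describe the kernel of Newelski's map for all NIP groups and NIP theories. We also prove the conjecture of Hoffmann and Krupi\'nski that the Bohr compactification below the Ellis semigroup of an NIP theory is its Kim--Pillay Galois group.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{flow} $(X,G)$ is an action of a discrete group $G$ by homeomorphisms of a compact Hausdorff space $X$. Its \emph{Ellis semigroup} $E$ is the pointwise closure of the image of $G$ in $X^X$. We fix a minimal left ideal $\CM$ of $E$ and an idempotent $u\in\CM$. The group $K:=u\CM$, with its $\tau$-topology, is the \emph{Ellis group}. Let $B$ be the largest group compactification of $G$ through which $E$ maps equivariantly, called the \emph{Bohr compactification below $E$}. The map $E\to B$ restricts to an epimorphism
$$\wt\colon K\longrightarrow B.$$
Full definitions are given in Section \ref{sec:prelim}.

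\subsection{Motivation}
Newelski \cite{New09} conjectured that the Ellis group of a sufficiently well-behaved definable group is $\bar G/\bar G^{00}$. Chernikov and Simon \cite{CS18} proved this for definably amenable NIP groups. The abstract version, proposed by Hoffmann and Krupi\'nski and called the \emph{Generalized Newelski's Conjecture} (GNC), asks for conditions under which $\wt$ is an isomorphism of topological groups. When it is, we say that \emph{GNC holds for $(X,G)$}. Their main theorem is the following.

\begin{fact}[Theorem 1.2 in \cite{HK26b}]\label{fact:HK}
If $(X,G)$ is tame and hereditarily amenable, then GNC holds for $(X,G)$.
\end{fact}

Neither hypothesis is necessary, as \cite[Subsection 4.2]{HK26b} shows. For groups definable in $p$-adically closed fields an exact criterion was found by Yao and Zhang \cite{YZ26}. Our first aim is an exact criterion for all flows.

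Our second aim is to identify $K$ when GNC fails. If $E=\beta G$, the largest Hausdorff quotient $K/H(K)$ is the generalized Bohr compactification of $G$ \cite[Theorem IX.4.2]{Gla76}. Below an arbitrary $E$ there is still a generalized Bohr compactification $\Sigma(G)_E\cong K/\gal_E$, but the classical proof that $\gal_E=H(K)$ breaks down. The externally definable case was stated in \cite[Theorem 2.5]{KP17}. A gap in that proof, found by Zucker, is reported in \cite[Subsection 3.3]{HK26b}, where the description of $\Sigma(G)_E$ is posed as a problem and obtained for tame amenable $E$.

\subsection{Main results in abstract topological dynamics}
We measure the failure of tameness by the IT-pairs of Kerr and Li \cite{KL07}. Call $(X,G)$ \emph{IT-proximal} if every IT-pair of every minimal subflow of $X$ is proximal. Tame flows are IT-proximal, because all their IT-pairs are diagonal. Put
\begin{align*}
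I&:=\{k\in K:(u,k)\text{ is an IT-pair of }\CM\},\\
D&:=\{(ugu)^{-1}(ughu)(uhu)^{-1}:g,h\in G\},
\end{align*}
and write $\ncl{A}$ for the smallest $\tau$-closed normal subgroup of $K$ containing $A$.

\begin{theorem}\label{thm:A}
Let $(X,G)$ be an arbitrary flow.
\begin{enumerate}
\item $\ker\wt=\ncl{I\cup D}$.
\item GNC holds if and only if $(X,G)$ is IT-proximal and proximality is transitive on every minimal subflow.
\item If $(X,G)$ is hereditarily amenable, then GNC holds if and only if $(X,G)$ is IT-proximal.
\end{enumerate}
\end{theorem}

Part (3) contains Fact \ref{fact:HK}. The next theorem says what becomes of Fact \ref{fact:HK} when amenability is dropped and nothing is put in its place.

\begin{theorem}\label{thm:B}
For every flow, $\gal_E\leqslant\ncl{I}$. If $(X,G)$ is IT-proximal, in particular if it is tame, then the natural map $K\to\Sigma(G)_E$ is an isomorphism of compact Hausdorff groups.
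\end{theorem}

Hausdorffness of $K$ for tame flows is known. It was deduced from \cite{Gla18} by Chernikov, Gannon and Krupi\'nski \cite{CGK} in the metrizable case, and extended by Basso and Zucker \cite[Theorem 11.7]{BZ24} using forcing. We obtain it directly on the way. The closest result to Theorem \ref{thm:B} is \cite[Theorem 8.13]{BZ24}, which realizes a Hausdorff Ellis group by a compact group extension after passing to a proximal extension of the given flow. The point here is that the group extension is a factor of $E$ itself.

For tame flows we can describe all of $\CM$.

\begin{theorem}[see Theorem \ref{thm:structure}]\label{thm:C}
If every minimal subflow of $X$ is tame, then there are factor maps $\CM\to Z\to Y$ such that $Y$ is strongly proximal, $Z\to Y$ is a group extension with group $K$, and $\CM\to Z$ is highly proximal. Over each point of $Y$, the map $\CM\to Z$ induces an isomorphism of the $L^2$-spaces of canonical fibre measures.
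\end{theorem}

In the amenable case $Y$ is a point, and the last assertion is \cite[Lemma 5.1(3)]{HK26b}. Theorem \ref{thm:C} yields a structure theorem for all minimal tame flows (Corollary \ref{cor:glasner}). Glasner's theorem \cite{Gla18} assumes metrizability and, unless a certain map is open, involves two further almost one-to-one extensions. Neither the assumption nor these extensions are needed. A project of Hoffmann and Zucker on non-metrizable versions of \cite{Gla18} is announced in \cite{HK26b}. We have not seen it, and it may overlap with Corollary \ref{cor:glasner}.

Several other results are related to ours. For a minimal flow which is a proximal extension of its maximal equicontinuous factor, the Ellis group was computed in \cite{ABKL15}. Kellendonk \cite{Kel24} relates transitivity of proximality to products of idempotents, which play the role of our set $D$. For metrizable minimal actions, IT-tuples are related to the fibres over the maximal equicontinuous factor in \cite{LWX23,LXZ25}. Our proof of Theorem \ref{thm:A}(3) uses McMahon's invariant pseudometric \cite{McM78}. Deriving fragmentation from the absence of independent sequences is a classical method going back to Rosenthal. Integrating functions on $E$ against the Haar measure of $K$ is an idea from \cite{CGK} and \cite{HK26a}, where the necessary regularity of these functions on $K$ is proved. Our main new tools are a two-variable form of that regularity (Proposition \ref{prop:frag}), the relation $\sim$ in Proposition \ref{prop:ZN}, and Lemma \ref{lem:L1}.

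\subsection{Results in model-theoretic contexts}
For groups definable in NIP theories, Theorem \ref{thm:B} establishes the identification of the generalized Bohr compactification claimed in \cite{KP17}, and Theorem \ref{thm:A} decides when Newelski's conjecture holds (Corollary \ref{cor:groups}). For first order theories we need one more result, conjectured in the introduction of \cite{HK26b} and recorded there as Question 6.15.

\begin{theorem}\label{thm:D}
Let $T$ be an NIP theory, with monster model $\FC$ enumerated by $\bar c$. The Bohr compactification of $\aut(\FC)$ below $E(S_{\bar c}(\FC),\aut(\FC))$ is $\gal_{KP}(T)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
The symbols $X,G,E,\CM,u,K$ keep their meaning throughout. Measures are regular Borel measures. A flow is \emph{amenable} if it has an invariant probability measure, and \emph{hereditarily amenable} if all its subflows are amenable.

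\subsection{Ellis semigroups and the $\tau$-topology}
See \cite{Aus88,Gla76} and \cite[Appendix A]{Rze18} for background. The semigroup $E$ acts on every flow $Y$ obtained from $X$ by taking products, subflows and factors, in particular on $\CM$. The maps $\eta\mapsto\eta y$ are continuous. Hence closed $G$-invariant sets are $E$-invariant, and flow homomorphisms commute with $E$. For $y\in Y$, the set $\CM y$ is a minimal subflow.

We have $pu=p$ for $p\in\CM$. Right multiplication is a free action of $K$ on $\CM$ by flow automorphisms. Multiplying on the left by $(up)^{-1}$ and then by $r$, we see that for closed invariant $R\subseteq\CM^2$,
\begin{equation}\label{eq:graph}
(p,q)\in R\text{ and }k=(up)^{-1}uq\quad\Longrightarrow\quad (r,rk)\in R\text{ for all }r\in\CM.
\end{equation}

Points $y,y'$ are \emph{proximal} if $\eta y=\eta y'$ for some $\eta\in E$. This relation is $G$-invariant, and $y$ is always proximal to $uy$. Since $u\eta u$ is invertible in $K$,
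\begin{equation}\label{eq:prox}
\text{two proximal points which are both fixed by $u$ are equal.}
\end{equation}
A flow is \emph{proximal} if all its pairs are proximal. It is \emph{strongly proximal} if the orbit closure of every probability measure contains a point mass. A factor map is \emph{strongly proximal} if this holds for the measures carried by a single fibre.

A factor map of minimal flows is \emph{highly proximal} if every nonempty open set contains a fibre. In that case the points whose fibres lie in a given nonempty open set form a nonempty open set. So every fibre can be moved into every nonempty open set, and points of a common fibre are proximal. For metrizable flows, highly proximal means almost one-to-one.

For $A\subseteq K$ and $k\in K$, by definition $k\in\cl_\tau(A)$ if there are nets $g_i\in G$ and $a_i\in A$ with $g_i\to u$ and $g_ia_i\to k$ in $E$. The $\tau$-topology is quasi-compact and $T_1$, and translations on either side are homeomorphisms. Topological notions in $K$ always refer to $\tau$. Put
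$$\Gamma_A:=\overline{\{(p,pa):p\in\CM,\ a\in A\}}\subseteq\CM^2.$$
The description of $\tau$ by these sets is classical \cite{Aus88}; we check it in our setting.

\begin{lemma}\label{lem:tau}
Let $A\subseteq K$.
\begin{enumerate}
\item If $k\in\cl_\tau(A)$, then $(p,pk)\in\Gamma_A$ for all $p\in\CM$.
\item If $(p,q)\in\Gamma_A$, then $(up)^{-1}uq\in\cl_\tau(A)$.
\item For open $V,V'\subseteq\CM$, the set $\{a\in K:Va\cap V'\neq\emptyset\}$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g_i\to u$ and $g_ia_i\to k$, then $(g_iu,g_iua_i)\to(u,k)$. Apply \eqref{eq:graph}.

(2) Put $k:=(up)^{-1}uq$, so $(u,k)\in\Gamma_A$ by \eqref{eq:graph}. Right multiplications are continuous, so $\Gamma_A$ lies in the closure of $\{(g,ga):g\in G,\ a\in A\}$ in $E\times\CM$. Hence $k\in\cl_\tau(A)$.

(3) If $A$ is the complement of this set, then $\Gamma_A$ misses $V\times V'$. By (1), $A$ is closed.
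\end{proof}

\subsection{Compactifications below the Ellis semigroup}
A \emph{compactification of $G$ below $E$} is a homomorphism $c$ from $G$ to a compact group $L$, together with a continuous surjection $w'\colon E\to L$ such that $w'(\id)=1$ and $w'(g\eta)=c(g)w'(\eta)$.

\begin{fact}[Remarks 3.2, 3.5 and 3.22 in \cite{HK26b}]\label{fact:bohr}
There is a compactification $\fb\colon G\to B$, $w\colon E\to B$ below $E$ such that every $w'$ as above is the composition of $w$ with a continuous homomorphism $B\to L$. The map $w$ is a semigroup homomorphism, and $\wt:=w|_K$ is a group epimorphism and a topological quotient map.
\end{fact}

Thus GNC holds exactly when $\wt$ is injective.

A \emph{compactification flow} with group $L$ is a minimal flow $Z$ with a free, jointly continuous right action of a compact group $L$, commuting with $G$, such that $Z/L$ is proximal. It is \emph{below $E$} if it is a factor of $E$, or equivalently of $\CM$.

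\begin{fact}[Fact 3.16 and Proposition 3.18 in \cite{HK26b}]\label{fact:sigma}
Up to isomorphism there is a unique compactification flow $\pi_E^\#$ below $E$ of which all the others are factors. Let $\Sigma(G)_E$ be its group, and let $\gal_E$ be the stabilizer in $K$ of a point of $u\pi_E^\#$. Then $H(K)\leqslant\gal_E$, and $K/\gal_E$ is naturally isomorphic to $\Sigma(G)_E$ as a topological group.
\end{fact}

\subsection{Independence and tameness}
\begin{definition}[\cite{KL07}]
A pair $(U_0,U_1)$ of subsets of a flow $Y$ is \emph{independent} if there are $g_0,g_1,\ldots\in G$ such that $\bigcap_{l<n}g_lU_{\epsilon(l)}\neq\emptyset$ for all $n$ and all $\epsilon\in\{0,1\}^n$. A point $(y_0,y_1)\in Y^2$ is an \emph{IT-pair} if $(U_0,U_1)$ is independent for all open $U_0\ni y_0$ and $U_1\ni y_1$. The set of IT-pairs is denoted by $\IT(Y)$.
\end{definition}

We call the intersections above the \emph{cells of level $n$}; the only cell of level $0$ is $Y$. The definition shows that $\IT(Y)$ is closed, invariant and contains the diagonal, and that flow homomorphisms send IT-pairs to IT-pairs.

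A flow is \emph{tame} if no pair $(\{f<s\},\{f>t\})$, with $f$ continuous and $s<t$, is independent. By Urysohn's lemma, all IT-pairs of a tame flow are diagonal. Equicontinuous flows are tame, and tameness passes to subflows, products and factors \cite{GM12}.

\begin{lemma}\label{lem:I}
If $(X,G)$ is IT-proximal, then $I=\{u\}$.
\end{lemma}

\begin{proof}
For $k\in I$ and $x\in X$ we have $(ux,kx)\in\IT(\CM x)$. This pair is proximal, so $ux=kx$ by \eqref{eq:prox}.
\end{proof}

\begin{lemma}\label{lem:split}
Let $U_0,U_1$ be open subsets of a flow $Y$, and let $\emptyset\neq S\subseteq Y$. Suppose that for all open $W_1,\dots,W_m$ meeting $S$ there is $g\in G$ with $W_i\cap gU_j\cap S\neq\emptyset$ for all $i,j$. Then $(U_0,U_1)$ is independent.
\end{lemma}

\begin{proof}
Choose $g_n$ recursively by applying the hypothesis to the cells of level $n$. Then all cells meet $S$.
\end{proof}

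\section{The generalized Bohr compactification below an Ellis flow}
In this section $(X,G)$ is arbitrary.

\subsection{Fragmentation modulo IT-pairs}
We start with a variant of Lemma \ref{lem:split} in which the set met by all cells may move from one level to the next.

\begin{lemma}\label{lem:Ksplit}
Let $U_0,U_1\subseteq\CM$ be open and $\emptyset\neq S\subseteq K$. Suppose that for every nonempty open $V\subseteq\CM$ and all $k_1,\dots,k_m\in S$ there are $a_{ij}\in S$ and $p,q\in\CM$ such that
$$qa_{ij}\in Vk_i\quad\text{and}\quad pa_{ij}\in U_j\qquad(1\leqslant i\leqslant m,\ j=0,1).$$
Then $(U_0,U_1)$ is independent.
\end{lemma}

\begin{proof}
We choose $g_0,g_1,\ldots$ so that for each $n$ there is $q_n\in\CM$ with $q_nS$ meeting all cells of level $n$. Any $q_0$ will do.

Let $W_1,\dots,W_m$ be the cells of level $n$, and take $k_i\in S$ with $q_nk_i\in W_i$. Apply the hypothesis to $V:=\bigcap_iW_ik_i^{-1}$, which contains $q_n$. The open sets
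$$V':=\bigcap_{i,j}W_ia_{ij}^{-1},\qquad V'':=\bigcap_{i,j}U_ja_{ij}^{-1}$$
contain $q$ and $p$ respectively. By minimality there are $g_n\in G$ and $q_{n+1}\in V'\cap g_nV''$. Then $q_{n+1}a_{ij}\in W_i\cap g_nU_j$ for all $i,j$.
\end{proof}

For $\Omega\subseteq\CM^2$, call a set $P\subseteq\CM$ \emph{$\Omega$-small} if $P\times P\subseteq\Omega$.

\begin{proposition}\label{prop:frag}
Let $\Omega\subseteq\CM^2$ be an open set containing $\IT(\CM)$.
\begin{enumerate}
\item For all nonempty $A\subseteq\CM$ and $S\subseteq K$ there are nonempty relatively open $A'\subseteq A$ and $S'\subseteq S$ such that the product set $A'S'$ is $\Omega$-small.
\item There is a nonempty open $V\subseteq\CM$ such that $uV$ is $\Omega$-small.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover the compact set $\CM^2\setminus\Omega$ by finitely many open boxes $U_0\times U_1$ with $(U_0,U_1)$ not independent. A set which misses at least one side of each box is $\Omega$-small. We can shrink our sets once for each box, so it is enough to treat a single box.

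(1) Suppose that $A'S'$ meets both $U_0$ and $U_1$ for all nonempty relatively open $A'\subseteq A$ and $S'\subseteq S$. We verify the hypothesis of Lemma \ref{lem:Ksplit}, which will be a contradiction.

Let $V$ and $k_1,\dots,k_m\in S$ be given. We go through the pairs $(i,j)$ in turn, keeping a nonempty open set $V^*\subseteq V$ and a nonempty relatively open set $A^*\subseteq A$. At the start these are $V$ and $A$. At step $(i,j)$, the set
$$S':=\{a\in S:V^*a\cap Vk_i\neq\emptyset\}$$
contains $k_i$, and it is open in $S$ by Lemma \ref{lem:tau}(3). So there is $a_{ij}\in S'$ with $A^*a_{ij}\cap U_j\neq\emptyset$. Replace $V^*$ by $V^*\cap Vk_ia_{ij}^{-1}$ and $A^*$ by $A^*\cap U_ja_{ij}^{-1}$; both remain nonempty. After the last step, any $q\in V^*$ and $p\in A^*$ are as required.

(2) Let $V$ be nonempty and open, and suppose that $uW$ meets both $U_0$ and $U_1$ for every nonempty open $W\subseteq V$. Given open $W_1,\dots,W_m$ meeting $V$, choose $p_{ij}\in W_i\cap V$ with $up_{ij}\in U_j$. Any $g\in G$ close enough to $u$ satisfies $gp_{ij}\in U_j$ for all $i,j$, so $W_i\cap g^{-1}U_j\cap V\neq\emptyset$. By Lemma \ref{lem:split}, $(U_0,U_1)$ is independent, a contradiction.
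\end{proof}

\subsection{Construction of compactification flows}\label{subs:ZN}
Fix a closed normal subgroup $N$ of $K$ containing $I$. Put $L:=K/N$ and define
$$\varphi\colon\CM\to L,\qquad\varphi(p):=upN.$$
This map need not be continuous. It satisfies
\begin{equation}\label{eq:phi}
\varphi(pk)=\varphi(p)\cdot kN\qquad(p\in\CM,\ k\in K).
\end{equation}

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item $L$ is a compact Hausdorff topological group.
\item For every open neighbourhood $W$ of $1$ in $L$ there is a nonempty open $V\subseteq\CM$ with $\varphi[V]^{-1}\varphi[V]\subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subseteq K\setminus N$ be closed and put $\Omega_C:=\CM^2\setminus\Gamma_C$. If $(p,q)$ belonged to $\Gamma_C\cap\IT(\CM)$, then $(up)^{-1}uq$ would lie in $C$ by Lemma \ref{lem:tau}(2) and in $I$ by \eqref{eq:graph}. So $\IT(\CM)\subseteq\Omega_C$. Note also that if $a,b\in K$ and $(a,b)\in\Omega_C$, then $a^{-1}b\notin C$.

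(1) Let $k\notin N$ and $C:=kN$. Proposition \ref{prop:frag}(1), with $A=\{u\}$ and $S=K$, gives a nonempty open $O\subseteq K$ with $O^{-1}O\cap kN=\emptyset$. After a left translation we may assume $u\in O$. Then $ON$ and $OkN$ are disjoint open unions of cosets containing $N$ and $kN$. Thus $L$ is a compact Hausdorff group with separately continuous multiplication. Such a group is topological by Ellis' theorem \cite{Ell57}.

(2) Apply Proposition \ref{prop:frag}(2) to $\Omega_C$, where $C:=\{k\in K:kN\notin W\}$.
\end{proof}

\begin{proposition}\label{prop:ZN}
Define a relation on $\CM$ by
$$p\sim q\iff\varphi(gp)=\varphi(gq)\text{ for all }g\in G.$$
Then $\sim$ is a closed invariant equivalence relation. The quotient $Z_N:=\CM/\!\sim$ is a compactification flow with group $L$, acting by $[p]\cdot kN:=[pk]$. The stabilizer in $K$ of each point of $uZ_N$ is $N$.
\end{proposition}

\begin{proof}
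Clearly $\sim$ is an invariant equivalence relation.

\begin{clm}
The relation $\sim$ is closed.
\end{clm}

\begin{clmproof}
Its closure $R$ is invariant, so it suffices to show that $\varphi(p)=\varphi(q)$ whenever $(p,q)\in R$. Put $k:=(up)^{-1}uq$. Take $W$ and $V$ as in Lemma \ref{lem:L}(2). By \eqref{eq:graph}, the open set $V\times Vk$ meets $R$, so there are $r,r'\in V$ with $r\sim r'k$. By \eqref{eq:phi}, $kN=\varphi(r')^{-1}\varphi(r)\in W$. Since $W$ was arbitrary, $k\in N$.
\end{clmproof}

So $Z_N$ is a minimal flow. By \eqref{eq:phi}, the action of $L$ is well defined and free. It commutes with $G$.

\begin{clm}
The action of $L$ is jointly continuous.
\end{clm}

\begin{clmproof}
By compactness, it is enough to show that if $p_i\to p$, $k_iN\to kN$ and $p_ik_i\to q$, then $q\sim pk$. Let $F$ be a closed neighbourhood of $kN$, and let $C$ be its preimage in $K$. For every $g\in G$ we have $(gp,gq)\in\Gamma_C$, so $\varphi(gp)^{-1}\varphi(gq)\in F$ by Lemma \ref{lem:tau}(2). As $F$ was arbitrary, $\varphi(gq)=\varphi(gp)\cdot kN=\varphi(gpk)$.
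\end{clmproof}

Since $u[p]=[u]\cdot\varphi(p)$, the element $u$ maps $Z_N/L$ to a single point. So $Z_N/L$ is proximal. Finally, each point of $uZ_N$ is $[a]$ for some $a\in K$. For $k\in K$, the point $k[a]=[u]\cdot kaN$ equals $[a]=[u]\cdot aN$ exactly when $k\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $N:=\ncl{I}$. By Fact \ref{fact:sigma} there is a factor map $\pi_E^\#\to Z_N$. It maps $u\pi_E^\#$ into $uZ_N$, so $\gal_E\leqslant N$. If $(X,G)$ is IT-proximal, then $N=\{u\}$ by Lemma \ref{lem:I}.
\end{proof}

\begin{remark}
For IT-proximal flows, $\{ugu:g\in G\}$ is dense in $K$. This answers \cite[Question 3.20]{HK26b} for such flows. Indeed, take $N=\{u\}$, a conjugation-invariant $W$, a set $V$ as in Lemma \ref{lem:L}(2), and $p\in V$. For each $k\in K$, the open set $V(up)^{-1}k$ contains some $gu$, and then $ugu\in Wk$.
\end{remark}

\section{The generalized Newelski's conjecture}

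\subsection{GNC for arbitrary flows}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Put $N:=\ncl{I\cup D}$. We have $w(u)=1$ and $w(ugu)=\fb(g)$, so $D\subseteq\ker\wt$. The flow $B$ is equicontinuous, so its IT-pairs are diagonal, and $I\subseteq\ker\wt$. Hence $N\leqslant\ker\wt$.

For the converse we use Subsection \ref{subs:ZN}. Since $D\subseteq N$, the map $c(g):=\varphi(gu)=uguN$ is a homomorphism from $G$ to $L$. For all $g,h\in G$,
$$\varphi(g\cdot hu)=c(gh)=\varphi(gu)c(h)=\varphi(g\cdot uhu).$$
Thus $hu\sim uhu$, that is, $h[u]=[u]\cdot c(h)$. The compact set $[u]\cdot L$ therefore contains the $G$-orbit of $[u]$, and so it is all of $Z_N$.

It follows that $l\mapsto[u]\cdot l$ is a homeomorphism $L\to Z_N$, under which $g$ acts as left translation by $c(g)$. Compose its inverse with $\eta\mapsto[\eta u]$. This gives a compactification $w'\colon E\to L$ below $E$ with $w'(k)=kN$ for $k\in K$. By Fact \ref{fact:bohr}, $\ker\wt\leqslant N$.
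\end{proof}

The next theorem contains Theorem \ref{thm:A}(2).

\begin{theorem}\label{thm:iff}
For every flow $(X,G)$ the following are equivalent.
\begin{enumerate}
\item GNC holds.
\item $(X,G)$ is IT-proximal, and proximality is transitive on every minimal subflow.
\item $(X,G)$ is IT-proximal, and $g\mapsto ugu$ is a homomorphism from $G$ to $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $Y$ be a minimal subflow, $y_0\in uY$ and $F:=\{k\in K:ky_0=y_0\}$. The closed set $\{(p,q):py_0=qy_0\}$ contains $\Gamma_F$, so $F$ is closed by Lemma \ref{lem:tau}(1). Hence $\wt[F]$ is compact. As in \cite[Remark 5.6]{HK26b}, define
$$\rho\colon Y\to B/\wt[F],\qquad\rho(py_0):=w(p)\wt[F]\quad(p\in\CM).$$
This is well defined, since $py_0=qy_0$ implies $(up)^{-1}uq\in F$. It is a factor map onto an equicontinuous flow, so it identifies all proximal pairs and all IT-pairs.

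Conversely, suppose $\rho(py_0)=\rho(qy_0)$. Injectivity of $\wt$ gives $(up)^{-1}uq\in F$, so $upy_0=uqy_0$. Thus proximality on $Y$ is the relation of having the same image under $\rho$, and (2) follows.

(2)$\Rightarrow$(3). Let $g,h\in G$, $x\in X$ and $y:=hux$. The points $ugy,\ gy,\ guy,\ uguy$ lie in the minimal flow $\CM x$, and consecutive ones are proximal. By transitivity and \eqref{eq:prox}, $ugy=uguy$. As $x$ was arbitrary, $ughu=(ugu)(uhu)$.

(3)$\Rightarrow$(1). Here $D=\{u\}$, and $I=\{u\}$ by Lemma \ref{lem:I}. Apply Theorem \ref{thm:A}(1).
\end{proof}

\begin{example}
The two conditions in (2) are independent. The action of $\mathrm{SL}_2(\mathbb R)$ on the circle of rays in $\mathbb R^2$ is minimal and tame. Two rays are proximal unless they are opposite, so proximality is not transitive.

On the other hand, for irrational $\alpha$ the map $(x,y)\mapsto(x+\alpha,y+x)$ of the torus is minimal and distal, so proximality is transitive. If this flow were IT-proximal, the map $\rho$ above would be injective. But the flow is not equicontinuous.

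IT-proximality is strictly weaker than tameness. A Toeplitz subshift of positive entropy is not tame, but it is IT-proximal because it is a proximal extension of an odometer.
\end{example}

\subsection{GNC for hereditarily amenable flows}

\begin{proposition}\label{prop:amen}
Let $Y$ be an amenable minimal subflow of $X$. If $k\in\ker\wt$ and $y\in uY$, then $(y,ky)\in\IT(Y)$.
\end{proposition}

\begin{proof}
Let $\rho\colon Y\to Y_{\rm eq}$ be the maximal equicontinuous factor. For open $U\subseteq Y$, put $U^*:=\rho^{-1}[\operatorname{int}\rho[U]]$. The following claim is proved by McMahon's method \cite{McM78}.

\begin{clm}
Let $n\geqslant2$. If a closed invariant set $R\subseteq Y^n$ contains an open box $V_1\times\dots\times V_n$, then it contains $V_1^*\times\dots\times V_n^*$.
\end{clm}

\begin{clmproof}
It suffices to enlarge one side at a time, say the first. An invariant probability measure on $Y$ has full support. So its Radon power $\nu$ on $Y^{n-1}$ is invariant and has full support.

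Let $R_x\subseteq Y^{n-1}$ be the section of $R$ at $x\in Y$. Given $\varepsilon>0$, choose an open $O\supseteq R_x$ with $\nu(O\setminus R_x)<\varepsilon$. Then $R_{x'}\subseteq O$ for all $x'$ near $x$. So $x\mapsto\nu(R_x)$ is upper semicontinuous and invariant, hence constant by minimality. It follows that $\nu(R_x\triangle R_{x'})<2\varepsilon$ for $x'$ near $x$.

Thus $d(x,x'):=\nu(R_x\triangle R_{x'})$ is a continuous invariant pseudometric. It defines an isometric factor of $Y$, so it vanishes on the fibres of $\rho$. If $x\in V_1$ and $\rho(x')=\rho(x)$, then $(V_2\times\dots\times V_n)\setminus R_{x'}$ is open and $\nu$-null, hence empty.
\end{clmproof}

The Ellis semigroup of $Y_{\rm eq}$ is a compact group, and so is a compactification of $G$ below $E$. Hence $k$ acts trivially on $Y_{\rm eq}$, and $\rho(ky)=\rho(y)$. The minimal flow $P:=\CM(y,ky)\subseteq Y^2$ contains $(y,ky)$, and its two coordinates induce the same factor map $P\to Y_{\rm eq}$.

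Let $U_0\ni y$ and $U_1\ni ky$ be open. Choose a closed neighbourhood of $(y,ky)$ in $P$ inside $U_0\times U_1$. Finitely many of its translates cover $P$, so its image in $Y_{\rm eq}$ has nonempty interior. Therefore $S:=U_0^*\cap U_1^*$ is nonempty and open.

By the claim, the closure of $\bigcup_g g(U_0\times U_1)^m$ contains $S^{2m}$. So for nonempty open $W_1,\dots,W_m\subseteq S$, some $g(U_0\times U_1)^m$ meets $\prod_i(W_i\times W_i)$. By Lemma \ref{lem:split}, $(U_0,U_1)$ is independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
GNC implies IT-proximality by Theorem \ref{thm:iff}. Conversely, let $k\in\ker\wt$ and $x\in X$. By Proposition \ref{prop:amen}, $(ux,kx)$ is an IT-pair of $\CM x$. So it is proximal, and $kx=ux$ by \eqref{eq:prox}. Hence $k=u$.
\end{proof}

\section{More on the structure of tame flows}
In this section we assume that every minimal subflow of $X$ is tame. Then $\CM$ is tame, since it embeds in $\prod_{x\in X}\CM x$. So $\IT(\CM)$ is the diagonal, and $K$ is a compact group by Lemma \ref{lem:L}. Let $\fh$ be its completed normalized Haar measure.

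\subsection{Integration over the Ellis group}
A function on a topological space is \emph{fragmented} if, for each $\varepsilon>0$, every nonempty set has a nonempty relatively open subset on which the oscillation is at most $\varepsilon$. A bounded fragmented function on a compact Hausdorff space is measurable for the completion of each regular Borel probability measure \cite[Fact 3.2]{HK26a}.

\begin{lemma}\label{lem:VO}
\begin{enumerate}
\item For every nonempty open $V\subseteq\CM$ there are a nonempty open $V'\subseteq\CM$ and an open neighbourhood $O$ of $u$ in $K$ with $V'O\subseteq V$.
\item For $f\in C(\CM)$ and $p\in\CM$, the function $k\mapsto f(pk)$ is $\fh$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a nonempty open $V_0$ with $\overline{V_0}\subseteq V$, and finitely many translates $g_lV_0$ covering $\CM$. Let $\Omega$ be the complement of $\bigcup_l g_l\overline{V_0}\times(\CM\setminus g_lV)$. This is an open neighbourhood of the diagonal, and every $\Omega$-small set lies in some $g_lV$. Proposition \ref{prop:frag}(1) gives nonempty open sets $A'\subseteq\CM$ and $S'\subseteq K$ with $A'S'\subseteq g_lV$ for some $l$. Pick $a\in S'$, and put $V':=g_l^{-1}A'a$ and $O:=a^{-1}S'$.

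(2) Proposition \ref{prop:frag}(1), with $A=\{p\}$ and $\Omega=\{(q,q'):|f(q)-f(q')|<\varepsilon\}$, shows that the function is fragmented.
\end{proof}

For $p=u$, part (2) is in \cite[Section 3]{HK26a}. We need to control the dependence on $p$. Dominated convergence does not apply, because we work with nets.

\begin{lemma}\label{lem:L1}
For $f\in C(\CM)$, the map $\CM\to L^1(K,\fh)$ sending $p$ to $k\mapsto f(pk)$ is continuous.
\end{lemma}

\begin{proof}
Suppose not. Since $f$ is bounded, there are $\varepsilon>0$ and a net $p_\alpha\to p$ with
$$\fh\{k:|f(pk)-f(p_\alpha k)|\geqslant\varepsilon\}\geqslant\varepsilon\quad\text{for all }\alpha.$$
The compact set $\{(q,q'):|f(q)-f(q')|\geqslant\varepsilon\}$ misses $\IT(\CM)$. Cover it by finitely many boxes $U_0\times U_1$ of cozero sets with $(U_0,U_1)$ not independent. After passing to a subnet, there are one such box and $\delta>0$ for which all the sets
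$$A_\alpha:=\{k\in K:pk\in U_0,\ p_\alpha k\in U_1\}$$
have measure at least $\delta$. These sets and $A:=\{k:pk\in U_0\}$ are measurable by Lemma \ref{lem:VO}(2).

Pass to a further subnet along which $\mathbf 1_{A_\alpha}$ converges weak-$*$ to some $h\in L^\infty(K,\fh)$. The measure $\nu:=h\,\fh$ is positive, nonzero and carried by $A$. So $S:=A\cap\supp\nu$ has full $\nu$-measure. For every open $O'\subseteq K$ meeting $S$,
\begin{equation}\label{eq:pos}
\fh(A_\alpha\cap S\cap O')\longrightarrow\nu(O')>0.
\end{equation}

We verify the hypothesis of Lemma \ref{lem:Ksplit}. Given $V$ and $k_1,\dots,k_m\in S$, take $V',O$ as in Lemma \ref{lem:VO}(1), and $q\in V'$. Since $p_\alpha k_i\to pk_i\in U_0$, and by \eqref{eq:pos}, there is $\alpha$ such that for all $i$ we have $p_\alpha k_i\in U_0$ and can choose $a_{i1}\in A_\alpha\cap S\cap Ok_i$. Put $a_{i0}:=k_i$. Then $qa_{ij}\in V'Ok_i\subseteq Vk_i$ and $p_\alpha a_{ij}\in U_j$. So $(U_0,U_1)$ is independent, a contradiction.
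\end{proof}

\subsection{Topological and measured structure of the minimal ideal}
Let $\CB$ consist of those $f\in C(\CM)$ for which $k\mapsto f(\,\cdot\,k)$ is norm-continuous on $K$. This is a unital $C^*$-subalgebra, invariant under $G$ and $K$. It defines a factor map $\pi\colon\CM\to Z$, and $\pi(p)\cdot k:=\pi(pk)$ is a jointly continuous action of $K$ on $Z$. Put $Y:=Z/K$.

\begin{theorem}\label{thm:structure}
\begin{enumerate}
\item[(A)] The map $\pi\colon\CM\to Z$ is highly proximal.
\item[(B)] The group $K$ acts freely on $Z$, and $Y$ is strongly proximal. Moreover, $Z\cong\pi_E^\#$, and $Y$ is the largest proximal factor of $\CM$.
\item[(C)] For $p\in\CM$ lying over $y\in Y$, the formula
$$\int f\,d\mu_y:=\int_Kf(pk)\,d\fh(k)\qquad(f\in C(\CM))$$
defines a probability measure on the fibre of $\CM$ over $y$. It depends only on $y$, continuously and equivariantly. The pullback $\pi^*\colon L^2(Z,\pi_*\mu_y)\to L^2(\CM,\mu_y)$ is a unitary isomorphism for every $y$.
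\end{enumerate}
\end{theorem}

\begin{proof}
For $f\in C(\CM)$ and $\phi\in C(K)$, put
$$f_\phi(p):=\int_Kf(pk)\phi(k)\,d\fh(k).$$
This function is continuous by Lemma \ref{lem:L1}. For $a\in K$ we have $f_\phi(pa)=\int f(pk)\phi(a^{-1}k)\,d\fh(k)$. As $\phi$ is uniformly continuous, $f_\phi\in\CB$.

(A) Let $U\subseteq\CM$ be nonempty and open. By Lemma \ref{lem:VO}(1), choose $V$ and $O$ with $VO\subseteq U$. Take a nonzero $f\geqslant0$ vanishing outside $V$, and $\phi\geqslant0$ vanishing outside $O^{-1}$ with $\phi(u)>0$. If $f_\phi(p)>0$, then $pk\in V$ for some $k\in O^{-1}$, so $p\in U$.

By Lemma \ref{lem:VO}(1) applied to $\{f>0\}$, there is $p$ such that $f(pk)>0$ for all $k$ near $u$. For this $p$ we have $f_\phi(p)>0$. Hence $\{f_\phi>0\}$ is a nonempty union of fibres of $\pi$ contained in $U$.

(B) If $\pi(pk)=\pi(p)$, then $upk$ and $up$ lie in one fibre of $\pi$. By (A) and \eqref{eq:prox} they are equal, so $k=u$. Thus the action is free. Also, $u$ maps $Y$ to a single point $y_0$. So $Z$ is a compactification flow.

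Let $g_\alpha\to u$, and let $\nu$ be a probability measure on $Y$. We show that $g_\alpha\nu\to\delta_{y_0}$. Otherwise, along a subnet, there are $\varepsilon>0$ and $f\geqslant0$ in $C(Y)$ with $f(y_0)=0$ such that the sets $A_\alpha:=\{y:f(g_\alpha y)>2\varepsilon\}$ have measure at least $\varepsilon$. We may assume that $\mathbf 1_{A_\alpha}\to h$ weak-$*$ in $L^\infty(\nu)$. Put $S:=\supp(h\nu)\neq\emptyset$.

Let $W_1,\dots,W_m$ be open sets meeting $S$. For large $\alpha$, each $W_i\cap S$ meets $A_\alpha$, as in \eqref{eq:pos}. It also meets $\{y:f(g_\alpha y)<\varepsilon\}$, since $g_\alpha y\to y_0$ for every $y$. By Lemma \ref{lem:split}, the pair $(\{f<\varepsilon\},\{f>2\varepsilon\})$ is independent. This is impossible, because $Y$ is a factor of the tame flow $\CM$. So $Y$ is strongly proximal.

Now let $\psi\colon\CM\to Z'$ be a factor map onto a compactification flow with group $L$. For $k\in K$, the points $\psi(u)$ and $\psi(k)$ have the same image in $Z'/L$, by \eqref{eq:prox}. So $\psi(k)=\psi(u)\cdot\gamma(k)$ for a unique $\gamma(k)\in L$. Applying $p\in\CM$ gives $\psi(pk)=\psi(p)\cdot\gamma(k)$.

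For closed $F\subseteq L$, the closed set $\{(p,q):\psi(q)\in\psi(p)\cdot F\}$ contains $\Gamma_{\gamma^{-1}[F]}$. By Lemma \ref{lem:tau}(1) and freeness, $\gamma^{-1}[F]$ is closed. Thus $\gamma$ is continuous, and so $\psi^*[C(Z')]\subseteq\CB$. This means that $\psi$ factors through $Z$, whence $Z\cong\pi_E^\#$. If $Z'$ is proximal we may take $L$ trivial, and then $\psi$ factors through $Y$.

(C) The right-hand side is $f_1(p)$, where $1$ is the constant function on $K$. The function $f_1\in\CB$ is $K$-invariant, so it is a continuous function of $y$. If $f$ comes from $C(Y)$, then $f_1=f$, so $\mu_y$ is carried by the fibre over $y$. Equivariance is immediate.

The pullback $\pi^*$ is an isometry, so it remains to approximate a given $f\in C(\CM)$ by elements of its range. Choose $\phi\in C(K)$ close to $k\mapsto f(pk)$ in $L^2(K,\fh)$. By (B), the map $k\mapsto\pi(pk)$ embeds $K$ in $Z$. So there is $F\in C(Z)$ with $F(\pi(pk))=\phi(k)$ for all $k$. Then
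$$\int|f-F\circ\pi|^2\,d\mu_y=\int_K|f(pk)-\phi(k)|^2\,d\fh(k),$$
which can be made arbitrarily small.
\end{proof}

\begin{remark}\label{rem:amen}
If $X$ is tame and hereditarily amenable, then $\CM$ is amenable \cite[Corollary 5.6]{HK26a}. The strongly proximal flow $Y$ then has an invariant measure, so it is a point. Hence $Z=\pi[K]$, and the factor map $Z\to B$ induced by $w$ is bijective by Theorem \ref{thm:A}(3). So in the setting of Fact \ref{fact:HK}, the map $w|_{\CM}\colon\CM\to B$ is highly proximal.
\end{remark}

\subsection{Minimal tame flows}

\begin{cor}\label{cor:glasner}
For every minimal tame flow $X$ there are factor maps of minimal tame flows
$$X\xleftarrow{\ \alpha\ }\widetilde X\xrightarrow{\ \iota\ }Z'\xrightarrow{\ \sigma\ }Y'$$
such that $Y'$ and $\alpha$ are strongly proximal, $\iota$ is highly proximal, and $\sigma$ is an equicontinuous extension. Moreover, $(\alpha,\sigma\iota)$ embeds $\widetilde X$ in $X\times Y'$. If $X$ is metrizable, all these flows can be chosen metrizable.
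\end{cor}

\begin{proof}
Fix $x_0\in uX$, and let $F$ be its stabilizer in $K$. It is closed, as in the proof of Theorem \ref{thm:iff}. A unital $C^*$-subalgebra $\CB_i\subseteq\CB$ which is invariant under $G$ and $K$ determines a factor $\pi_i\colon\CM\to Z_i$ and a minimal flow
$$X_i:=\{(px_0,\pi_i(p)):p\in\CM\}\subseteq X\times Z_i.$$
Call $\CB_i$ \emph{good} if the projection $X_i\to Z_i$ is highly proximal. By Theorem \ref{thm:structure}(A), $\CB$ itself is good.

\begin{clm}
If $X$ is metrizable, there is a separable good subalgebra.
\end{clm}

\begin{clmproof}
Each continuous function on $\CM\subseteq X^X$ depends on countably many coordinates. The functions depending on a fixed countable set of coordinates form a separable $G$-invariant algebra. Also, the $K$-orbit of each element of $\CB$ is norm-compact. Hence every countable subset of $\CB$ lies in a separable subalgebra of $\CB$ invariant under $G$ and $K$.

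Using Theorem \ref{thm:structure}(A) and a countable base of $X_n$, choose such algebras $\CB_1\subseteq\CB_2\subseteq\cdots$ with the following property: the preimage in $\CM$ of each nonempty open subset of $X_n$ contains the cozero set of a nonzero element of $\CB_{n+1}$. The flow associated with $\overline{\bigcup_n\CB_n}$ is the inverse limit of the $X_n$, so this algebra is good.
\end{clmproof}

Let $\CB_0$ be good, and separable if $X$ is metrizable. The group $F$ acts on $X_0$ through the second coordinate. Put
$$\widetilde X:=X_0/F,\qquad Z':=Z_0/F,\qquad Y':=Z_0/K,$$
with the natural maps. These flows are factors of $\CM$, so they are minimal and tame. The flow $Y'$ is a factor of $Y$, so it is strongly proximal. The extension $\sigma$ is a quotient of the compact group extension $Z_0\to Y'$, so it is equicontinuous. A nonempty $F$-invariant open subset of $X_0$ contains the fibre over some $z\in Z_0$, and hence the fibres over all of $z\cdot F$. So $\iota$ is highly proximal.

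Suppose that $px_0=qx_0$ and $\pi_0(q)=\pi_0(pk)$ with $k\in K$. The images of $uq$ and $upk$ in $X_0$ lie in one fibre over $Z_0$, so they are equal by \eqref{eq:prox}. Hence $upkx_0=uqx_0=upx_0$, and $k\in F$. This shows that $\widetilde X$ embeds in $X\times Y'$. A probability measure on a fibre of $\alpha$ therefore has the form $\delta_x\otimes\nu$, with $\nu$ a measure on $Y'$. Since $Y'$ is strongly proximal, so is $\alpha$.
\end{proof}

If $X$ is also amenable, then $Y'$ is a point by Remark \ref{rem:amen}. So $X$ is a highly proximal extension of an equicontinuous flow. For metrizable $X$ this is \cite[Corollary 5.4]{Gla18}. For general $X$, \cite[Theorem 5.14]{HK26b} gives a proximal extension.

\section{Specializations to model-theoretic contexts}
We use the notation of \cite[Section 6]{HK26b}.

\subsection{Definable groups}
Let $G$ be a group definable in an NIP structure $M$. The space $S_{G,\rm ext}(M)$ of external types is a tame flow and is its own Ellis semigroup $E$. By results of \cite{CPS14}, we have $B=\bar G/\bar G^{00}_M$, and $\wt$ is Newelski's map; see \cite[Subsection 6.1]{HK26b}. The group $\Sigma(G)_E$ is the externally definable generalized Bohr compactification of \cite{KP17}. Theorems \ref{thm:B}, \ref{thm:A} and \ref{thm:iff} give the following.

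\begin{cor}\label{cor:groups}
For every group $G$ definable in an NIP structure $M$:
\begin{enumerate}
\item the Ellis group is the externally definable generalized Bohr compactification of $G$;
\item the kernel of Newelski's map $u\CM\to\bar G/\bar G^{00}_M$ is $\ncl{D}$;
\item Newelski's conjecture holds for $G$ if and only if $g\mapsto ugu$ is a homomorphism, if and only if proximality is transitive on $\CM$.
\end{enumerate}
\end{cor}

\subsection{First order theories}
Let $T$ be NIP, $G:=\aut(\FC)$, $X:=S_{\bar c}(\FC)$ and $x_0:=\tp(\bar c/\FC)$. For a small model $M\prec\FC$ enumerated by $\bar m$, let $r_M\colon E\to S_{\bar m}(M)$ send $\eta$ to the corresponding restriction of $\eta(x_0)$. This map is continuous. A set is \emph{constructible} if it is a finite Boolean combination of closed sets.

\begin{fact}\label{fact:mt}
\begin{enumerate}
\item \cite[Section 2]{KPR18} There is a semigroup homomorphism $\hat f\colon E\to\gal_L(T)$ such that, for every $M$, if $r_M(\eta)=\tp(\sigma(\bar m)/M)$ with $\sigma\in G$, then $\hat f(\eta)=\sigma\autf_L(\FC)$.
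\item \cite[Lemma 6.9 and Proposition 6.13]{HK26b} We have $\autf_L(\FC)\leqslant\ker\fb$. The Bohr compactification of $G$ below the ambit $(X,x_0)$ is $\gal_{KP}(T)$.
\item \cite{CK12} A formula forks over a model if and only if it divides over it.
\item \cite[Section 2]{HP11} A global type $q$ which does not fork over a model $M$ is $M$-invariant. For each formula $\psi(x,y)$, the set $\{\tp(b/M):\psi(x,b)\in q\}$ is then constructible in $S_y(M)$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Fact \ref{fact:mt}(2), $\fb$ induces an abstract homomorphism $\gal_L(T)\to B$. Let $\chi\colon E\to B$ be its composition with $\hat f$. Then $\chi$ is a semigroup homomorphism which agrees with $w$ on $G$. We show that $\chi$ is continuous.

\begin{clm}
For disjoint closed $C_0,C_1\subseteq B$, some constructible subset of $E$ contains $\chi^{-1}[C_0]$ and misses $\chi^{-1}[C_1]$.
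\end{clm}

\begin{clmproof}
The space $E$ is zero-dimensional, so some clopen set $Q$ contains $w^{-1}[C_0^{-1}]$ and misses $w^{-1}[C_1^{-1}]$. It is defined by a Boolean combination of finitely many conditions $\psi_i(x,a_i)\in\eta(p_i)$, with $p_i\in X$. For $\eta=\sigma^{-1}$, such a condition says that $\psi_i(x,\sigma(a_i))\in p_i$.

Realize the $p_i$ in an elementary extension of $\FC$. We obtain a formula $\psi$, a finite tuple $a$ from $\FC$ and a finite tuple $d$ from the extension such that $\sigma^{-1}\in Q$ if and only if $\models\psi(d,\sigma(a))$. Hence $d$ realizes
$$\Phi(x):=\{\psi(x,\sigma(a)):\fb(\sigma)\in C_0\}\cup\{\neg\psi(x,\sigma(a)):\fb(\sigma)\in C_1\}.$$

Choose a small model $M$ containing $a$. Since $\aut(\FC/M)\leqslant\ker\fb$, the set $\Phi$ is invariant under $\aut(\FC/M)$. So $d$ satisfies all $M$-conjugates in $\FC$ of any finite conjunction from $\Phi$, and no such conjunction divides over $M$. By Fact \ref{fact:mt}(3), $\Phi$ extends to a global type $q$ which does not fork over $M$. By Fact \ref{fact:mt}(4),
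$$P:=\{\tp(\sigma(\bar m)/M):\sigma\in G,\ \psi(x,\sigma(a))\in q\}$$
is constructible in $S_{\bar m}(M)$.

Given $\eta\in E$, choose $\sigma\in G$ with $r_M(\eta)=\tp(\sigma(\bar m)/M)$. Then $\chi(\eta)=\fb(\sigma)$, and $r_M(\eta)\in P$ if and only if $\psi(x,\sigma(a))\in q$. So $r_M^{-1}[P]$ is as required.
\end{clmproof}

Let $W$ be an open neighbourhood of $1$ in $B$. Cover $\{(b,b'):b^{-1}b'\notin W\}$ by finitely many boxes $C_0\times C_1$ with disjoint closed sides. A constructible subset of $\CM$ has nowhere dense boundary. So, applying the claim to each box, we find a nonempty open $V\subseteq\CM$ such that $\chi[V]$ misses a side of every box. Then $\chi[V]^{-1}\chi[V]\subseteq W$.

Since $\chi(gp)=\fb(g)\chi(p)$, the same inclusion holds for every translate $gV$, and these translates cover $\CM$. Thus $\chi|_{\CM}$ is continuous. As $\chi(\eta)=\chi(\eta u)$, the map $\chi$ is continuous on $E$, and therefore $\chi=w$.

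The value $\chi(\eta)$ depends only on $\eta(x_0)$. So $w$ factors continuously through the quotient map $E\to X$, $\eta\mapsto\eta(x_0)$. Thus $\fb$ is a compactification below $(X,x_0)$. Every compactification below $(X,x_0)$ is below $E$, so $\fb$ is the universal one. Fact \ref{fact:mt}(2) finishes the proof.
\end{proof}

The flow $X$ is tame because $T$ is NIP. By Theorem \ref{thm:D} and \cite[Lemma 6.19]{HK26b}, $\wt$ is Newelski's map for $T$. So Theorem \ref{thm:A}(1) gives the following. For amenable $T$ the map was already known to be an isomorphism \cite[Theorem 0.7]{KNS19}.

\begin{cor}
For every NIP theory $T$, the kernel of Newelski's map $u\CM\to\gal_{KP}(T)$ is $\ncl{D}$. This map is an isomorphism if and only if $\sigma\mapsto u\sigma u$ is a homomorphism.
\end{cor}

One question from \cite{HK26b} remains open in full generality. For every flow we now have $H(K)\leqslant\gal_E\leqslant\ncl{I}$, but we do not know whether the first inclusion can be strict. By Theorem \ref{thm:B}, an example would have to contain a minimal subflow with a non-proximal IT-pair.

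\end{document}
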